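# Active particles trace true Lorenz attractors in physical space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations show that a swimmer in a steady two-dimensional magnetohydrodynamic flow can draw a chaotic pattern that looks like the Lorenz butterfly, although its return map differs from Lorenz's. Here we prove that the same model, with a different forcing profile, contains the Lorenz attractor itself. For every nonspherical spheroid and every swimming speed, an electric field confined to two small patches drives a steady Stokes flow in which the particle has a robust attractor topologically equivalent to the classical one. The path of the particle has two wings, and its position alone reveals a cusp return map. More generally, steady flows can approximate any orientation-preserving embedding of a disk as a return map of the particle. Spheres, which have no attractors, are the only exception.

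## I. Introduction

When Lorenz found his butterfly in 1963, he also noticed that successive maxima of one variable follow a cusp-shaped map [1]. The structure behind this observation was later captured by the geometric Lorenz model [2–4], in which a saddle splits the trajectories, the flow stretches them, and they return in two thin wedges. Tucker proved that the Lorenz equations have this structure [5,6]. A Lorenz attractor is therefore a precise object, and one can ask whether a particle can trace it in real space.

Active particles are natural candidates. A swimming spheroid is turned by the velocity gradients around it [7], so it has three state variables even in a steady planar flow. This leads to swinging and tumbling in channels [8], to aggregation in vortex arrays [9], and to attracting equilibria and limit cycles [10]. The Lorenz equations have also been derived as reduced models for other driven bodies [11,12].

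The closest work is that of Valani, Tiwari and Roy [13]. They simulated a swimmer in a magnetohydrodynamic (MHD) flow and found a two-lobed chaotic trajectory for shape parameter $\alpha=-0.8$ and speed $v_0=0.015$. They stress that the likeness to Lorenz's attractor is only geometrical, and their return map has several branches instead of a cusp. They also ask how widely such attractors occur, and whether steady flows can be designed to produce prescribed dynamics.

Here we answer both questions within their model. Every nonspherical particle, at every speed, has a true Lorenz attractor in a suitable flow, and essentially any return map can be approximated. The mechanism is that a particle holding its place against a nearly uniform stream drifts slowly sideways. Weak layers in the stream act on it in ways that do not commute, and for $\alpha\ne0$ they generate every deformation.

Several tools are borrowed. Combining a Cauchy problem with Runge approximation follows work on steady Euler flows [14,15], where Ref. [15] obtains universal area-preserving return maps. Building diffeomorphisms from a dense Lie algebra is a principle of control theory [16,17]. The cone and interval arguments are adapted from Refs. [2–4].

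Section II describes the model and Sec. III states the results. Section IV shows how to prescribe return maps, and Sec. V constructs and characterizes the Lorenz attractor. Section VI discusses the scope of the results. The Appendix supplies the electromagnetic forcing.

## II. Model

We use the dimensionless model of Ref. [13], with the fluid in the square $Q=\{|x|,|z|<1/2\}$. An out-of-plane electric field of complex amplitude $E(x,z)$ and frequency $\Omega$ induces a vector potential $A$ and a current $J$:

$$
(\nabla^2-i\Omega)A=-E,\qquad A|_{\partial Q}=0,\qquad J=E-i\Omega A. \tag{1}
$$

The cycle-averaged Lorentz force drives a steady Stokes flow with velocity $(\psi_z,-\psi_x)$ and no-slip walls:

$$
\mathbf F_L=\tfrac12\,\mathrm{Re}\,(J\nabla\bar A),\qquad 
\nabla^4\psi=\partial_xF_{L,z}-\partial_zF_{L,x},\qquad \psi=\partial_n\psi=0\ \text{on }\partial Q. \tag{2}
$$

The particle has position $(x,z)$, orientation $\theta$, speed $v_0>0$ and Jeffery parameter $\alpha\in(-1,1)$. With $\alpha_\pm=(1\pm\alpha)/2$, its equations of motion are

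$$
\begin{aligned}
\dot x&=\psi_z+v_0\cos\theta,\qquad \dot z=-\psi_x+v_0\sin\theta,\\
\dot\theta&=-\alpha_+\psi_{xx}-\alpha_-\psi_{zz}-\alpha\sin2\theta\,\psi_{xz}-\alpha\sin^2\theta\,(\psi_{zz}-\psi_{xx}).
\end{aligned} \tag{3}
$$

The only thing we change from Ref. [13] is the profile $E$. If $\psi$ is odd in $z$, Eq. (3) has the mirror symmetry $(z,\theta)\to(-z,-\theta)$.

For a sphere, Eq. (3) preserves volume [13]. No region can then be mapped into a smaller part of itself, so there is no attractor. From now on we fix $\alpha\neq0$, together with $v_0$, $\Omega$, and an arbitrarily small open disk $P$ whose closure lies in the upper half of $Q$.

## III. Physical-space attractors

Following the geometric model [2–4], we say that a flow has a *Lorenz attractor of slope $\beta$* if three conditions hold.

- **(L1)** There is a saddle $O$ with eigenvalues $\lambda_{ss}<\lambda_s<0<|\lambda_s|<\lambda_u$. Its local stable manifold cuts a transverse rectangle $\Sigma$ along a curve $\Gamma$. Orbits from $\Sigma\setminus\Gamma$ return to the interior of $\Sigma$. The return map $T$ pinches the two sides of $\Gamma$ to two points, the *tips*, where the branches of the unstable manifold first meet $\Sigma$.
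- **(L2)** $\Sigma$ is continuously foliated by curves, one of which is $\Gamma$. The map $T$ sends leaves into leaves. It contracts along them and expands across them at uniform exponential rates.
- **(L3)** The map $f$ induced on the leaves is eventually confined to the interval between the leaves of the tips. There it is conjugate to

$$
f_\beta(y)=\beta y-\operatorname{sgn}y,\qquad |y|\le1. \tag{4}
$$

The attractor $\Lambda$ is the largest invariant set in the closure of the region swept out by these returns. For $\sqrt2<\beta<2$ it contains $O$, a dense orbit, and a dense set of saddle periodic orbits.

**Theorem 1.** *For every $\beta\in(\sqrt2,2)$ and $\varepsilon>0$ there is a smooth profile $E$, odd in $z$ and supported in $P$ and its mirror image, for which Eq. (3) has a Lorenz attractor $\Lambda$ of slope $\beta$. It has the following properties.*

*(a) Its projection onto the $(x,z)$ plane is mirror symmetric and has two eyes, which are unvisited regions around points $(x_e,\pm z_e)$. Between successive returns to $\Sigma$, the particle circles exactly one eye once.*

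*(b) Let $x_n$ be the position of the $n$th outward crossing of $|z|=z_e$. For a suitable length $x_*$, the numbers $U_n=x_n/x_*$ follow a cusp map:*

$$
\Big|\,U_{n+1}-|\beta U_n^5-1|^{1/5}\Big|<\varepsilon. \tag{5}
$$

*(c) Every sufficiently $C^1$-close vector field, symmetric or not, has a transitive attractor satisfying (L1) and (L2).*

*(d) For one value of $\beta$, the flow on $\Lambda$ is topologically equivalent to the flow on the attractor of the Lorenz equations with parameters $(10,8/3,28)$.*

In (d), equivalence means that a homeomorphism carries oriented orbits to oriented orbits. Part (c) shows that small changes of shape, speed or forcing open no stable periodic windows. The Lorenz attractor is one instance of a more general freedom.

**Theorem 2.** *Let $\Phi$ be a smooth orientation-preserving embedding of a closed disk into the plane. For every $k\geq 1$ and $\varepsilon>0$ there is a smooth profile $E$ supported in $P$ such that Eq. (3) has a Poincaré section whose first-return map, in suitable coordinates, is within $\varepsilon$ of $\Phi$ in $C^k$.*

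Thus every behavior of disk maps that survives small perturbations occurs for the swimmer. Examples are Plykin's uniformly hyperbolic strange attractor [18] and any finite number of coexisting copies of it.

## IV. Shape makes the particle dynamics programmable

We first show that the particle can imitate any system of the form

$$
X'=-a(Z)X+b(Z),\qquad Z'=Y,\qquad Y'=(1+2\alpha)\,a(Z)Y+c(Z)+m(Z)X. \tag{6}
$$

Here $X$ and $Z$ are the rescaled physical coordinates, and $a,b,c,m$ are arbitrary smooth functions.

**Lemma 1.** *On any compact set, Eq. (6) is approximated to any accuracy in $C^k$ by Eq. (3) with a profile $E$ supported in $P$. The approximation holds after a constant rescaling of time and a change of variables*

$$
x=\ell\delta X,\qquad z=\ell Z,\qquad \theta=\delta^2\,[Y+g(Z)].
$$

*If $a,b$ are even and $c,m$ are odd, $E$ can instead be taken odd, with support in $P$ and its mirror image. If the coefficients depend continuously on a parameter in a compact interval, so can $E$ and $g$, with $\ell$ and $\delta$ fixed.*

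*Proof.* By the Weierstrass theorem we may assume that the coefficients are polynomials of the given parity. For a family, we approximate at finitely many parameter values and interpolate linearly. Set

$$
g=-\int_0^z a,\qquad h=\int_0^z b,\qquad \tilde c=c-2\alpha ag,\qquad \rho=\alpha_-/\alpha_+ .
$$

A series $\sum_j p_j(z)x^j/j!$ is biharmonic when $p_{j+4}=-2p_{j+2}''-p_j''''$. For polynomial data $(p_0,p_1,p_2,p_3)$ this recursion terminates. Let $\psi_2,\psi_3,\psi_4$ be the biharmonic polynomials with data

$$
(0,\,g,\,0,\,-\rho g''),\qquad (h,\,0,\,-\rho h'',\,-m/\alpha_+),\qquad (0,\,0,\,-\tilde c/\alpha_+,\,0),
$$

and take the Stokes flow

$$
\psi=v_0\left(-z+\delta^2\psi_2+\delta^3\psi_3+\delta^4\psi_4\right). \tag{7}
$$

The operator $\alpha_+\partial_x^2+\alpha_-\partial_z^2$ sends $\psi_2,\psi_3,\psi_4$ to $O(x^3)$, $-mx+O(x^2)$ and $-\tilde c+O(x^2)$, respectively. At $x=\delta X$, $z=Z$ we therefore have

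$$
\begin{aligned}
\psi_z/v_0&=-1+\delta^3(b-aX)+O(\delta^5), &\quad \psi_x/v_0&=\delta^2g+O(\delta^4),\\
(\alpha_+\psi_{xx}+\alpha_-\psi_{zz})/v_0&=-\delta^4(\tilde c+mX)+O(\delta^5), & \psi_{xz}/v_0&=-\delta^2a+O(\delta^4),
\end{aligned}
$$

while $\psi_{xx}$ and $\psi_{zz}$ are $O(\delta^3)$. Put $\theta=\delta^2\Theta$ and $\tau=v_0\delta^2t$. Up to errors that are $O(\delta)$ in every $C^k$ norm, Eq. (3) becomes

$$
X'=b-aX,\qquad Z'=\Theta-g,\qquad \Theta'=\tilde c+mX+2\alpha a\Theta .
$$

The substitution $Y=\Theta-g$ gives Eq. (6). Under the parity assumption, $\psi$ is odd in $z$.

Now fix a small $\delta$. Replacing $\psi$ by $\ell\psi(x/\ell,z/\ell)$ only rescales length and time, so we can fit the region of interest into a small disk around the origin. On that disk, Lemma 4 of the Appendix approximates $\psi$ in $C^{k+2}$ by MHD flows of the required kind. ∎

Next we use the four coefficients to shape a wing. We describe a crossing of the line $Z=L$ by the pair $(X,Y)$, and write $R(X,Y)=(X,-Y)$.

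**Lemma 2.** *Let the coefficients in Eq. (6) be given for $Z\le L$. Let $K\subset\{Y>0\}$ be a closed topological disk, and let $S$ be a smooth orientation-reversing embedding of a disk neighborhood of $K$ into $\{Y<0\}$. The coefficients can be continued smoothly to $Z>L$ so that orbits leaving through $K$ first come back to $Z=L$ by a map arbitrarily $C^k$-close to $S$.*

*For a family $e^{tV}\circ S$, with $V$ a vector field compactly supported in $\{Y<0\}$ and $t$ in a compact interval, the continuation can be chosen continuous in $t$.*

*Proof.* On $M=\{Y\ne0\}$ we use $Z$ as the time. Equation (6) then becomes the flow of $aV_a+bV_b+cV_c+mV_m$, where

$$
V_a=-\frac XY\partial_X+(1+2\alpha)\partial_Y,\quad V_b=\frac1Y\partial_X,\quad V_c=\frac1Y\partial_Y,\quad V_m=\frac XY\partial_Y. \tag{8}
$$

Consider a layer in which one coefficient is a smooth bump and the others vanish. It applies the flow of the corresponding field for a time equal to the integral of the bump, which can have either sign. A stack of layers therefore applies any finite product of these flows.

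*Step 1: the four fields generate all fields.* Let $\mathfrak g$ be the closure of the Lie algebra they generate, in the topology of $C^\infty$ convergence on compact subsets of $M$. For a function $H$, put

$$
W_H=Y^{-1}(H_Y\partial_X-H_X\partial_Y).
$$

These are the Hamiltonian fields of the form $Y\,dX\wedge dY$, and $[W_H,W_{H'}]=W_{W_HH'}$. We have $V_b=W_Y$, $V_c=-W_X$ and $V_m=-W_{X^2/2}$. Hence the set of $H$ with $W_H\in\mathfrak g$ contains $Y$ and is preserved by the operators $V_b,V_c,V_m$.

For $n\ge j$, the function $V_m^{\,j}V_c^{\,n-j}Y$ is a nonzero multiple of $X^jY^{1-2n}$. Also,

$$
V_b\left(X^{j+1}Y^{1-2n}\right)=(j+1)X^jY^{-2n}.
$$

The set therefore contains $X^jY^{-n}$ for all $j\geq0$ and $n\ge2j+2$. On a compact subset of $M$, the variable $1/Y$ is bounded and bounded away from zero, so these monomials span a dense subspace by the Weierstrass theorem. Thus $\mathfrak g$ contains every $W_H$.

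Taking divergences with respect to $Y\,dX\wedge dY$ gives

$$
\operatorname{div}V_a=\frac{2\alpha}{Y},\qquad \operatorname{div}[W_H,V_a]=\frac{2\alpha H_X}{Y^3}. \tag{9}
$$

Since $\alpha\neq0$, for any smooth field $V$ we can integrate in $X$ to find $H$ such that $V-[W_H,V_a]$ is divergence free. This difference is Hamiltonian, because both half-planes are simply connected. Hence $V\in\mathfrak g$.

*Step 2: stacks approximate flows.* This is the principle of Refs. [16,17]. Call $V$ reachable if stacks approximate $e^{tV}$ in every $C^k$ norm, on compact sets and compact time intervals where it is defined, with layer strengths continuous in $t$. With $u=|t/n|^{1/2}$ and $u'=u\operatorname{sgn}t$,

$$
\big(e^{tV/n}e^{tW/n}\big)^n\to e^{t(V+W)},\qquad 
\big(e^{-uW}e^{-u'V}e^{uW}e^{u'V}\big)^n\to e^{t[V,W]} .
$$

Both limits hold in $C^k$ on such sets, since the products are consistent one-step schemes. The reachable fields therefore form a closed Lie algebra, so by Step 1 every field is reachable. Time-dependent fields follow by freezing them on short intervals.

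*Step 3: the wing.* First cut the given coefficients off to zero in a thin layer above $Z=L$. Its effect tends to the identity with its thickness. Follow it by a stack, and let $G$ be the combined map on $M$.

Beyond the stack, take $a=b=m=0$ and $c<0$, with $c=-1$ for large $Z$. This region conserves $X$ and $Y^2/2-\int c\,dZ$, so it reflects every orbit by exactly $R$. The orbit then recrosses the stack in the opposite direction, and its return map is $G^{-1}\circ R\circ G$.

The embedding $R\circ S^{-1}$ preserves orientation. By the disk theorem [19], it agrees near $S(K)$ with the end point $G_0$ of a compactly supported isotopy of $\{Y<0\}$ that starts at the identity. Extend $G_0$ by the identity on $\{Y>0\}$. Then $G_0^{-1}\circ R\circ G_0=S$ on $K$. By Step 2 we can make $G$ as close as we wish to $G_0$ on any compact set. For the family, use $G_0\circ e^{-tV}$ instead. ∎

*Proof of Theorem 2.* Translate the disk and its image into $\{Y>0\}$. For $Z<L$, use a reflecting region as in Step 3, now with $c>0$. For $Z>L$, apply Lemma 2 with $S=R\circ\Phi$. The first-return map to $\{Z=L,\ Y>0\}$ is then close to $R\circ S=\Phi$. Return times are bounded and all crossings are transverse, so Lemma 1 transfers this map to Eq. (3). ∎

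## V. Characterization of the Lorenz dynamics

We now prove Theorem 1 by placing a saddle between two mirror-image wings.

**The return map.** Take $L\ge10$. For $|Z|\le L$, set

$$
a=\tfrac15,\qquad b=m=0,\qquad c=\mu Z,\qquad \mu=\tfrac{4-2\alpha}{5}\in\left(\tfrac25,\tfrac65\right).
$$

In the coordinates defined by $Z=\xi+\eta$ and $Y=\xi-\mu\eta$, Eq. (6) reads

$$
\xi'=\xi,\qquad \eta'=-\mu\eta,\qquad X'=-X/5. \tag{10}
$$

These eigenvalues are ordered as in (L1) for every shape.

Choose $\sqrt2<s_1<\beta<s_2<2$, then $r\in(1,3/2)$ with $s_2r-1<r$, and then a small $\kappa>0$. Define

$$
\Sigma=\{X=1,\ |\xi|\le r,\ |\eta|\le1\},\qquad \Sigma_\pm=\{\xi=\pm2\}.
$$

On $\Sigma_+$ we use the coordinates $U=2^{1/5}X$ and $\zeta=2^\mu\eta$. A point of $\Sigma$ with $\xi>0$ arrives there at $(U,\zeta)=(\xi^{1/5},\eta\xi^\mu)$. For $s\in[s_1,s_2]$, we want the onward passage from $\Sigma_+$ to $\Sigma$ to be

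$$
\Phi_s(U,\zeta)=\left(-1+s(U^5+\kappa U),\ \tfrac12+\tfrac18\zeta\right) \tag{11}
$$

on a rectangle slightly larger than $0\le U\le r^{1/5}$, $|\zeta|\le r^\mu$. For small $\kappa$, the image lies in $|\xi|<r$, $1/4\le\eta\le3/4$.

With the mirror-image passage on the other side, this would give the return map

$$
T_s(\xi,\eta)=\left(\operatorname{sgn}\xi\,\big[-1+s(|\xi|+\kappa|\xi|^{1/5})\big],\ \ \tfrac12\operatorname{sgn}\xi+\tfrac18\eta|\xi|^\mu\right). \tag{12}
$$

To realize Eq. (11), follow the rectangle forward under Eq. (10). It reaches $Z=L$ with $X<1$ and $Y\ge2-\mu>0$. Follow its image backward. This reaches $Z=L$ with $X>1$ and $\eta\ge8$, so that $Y\leq 2-8\mu<0$. Thus Eq. (11) prescribes a map $S_s$ from the outgoing to the incoming half-plane.

Both $T_s$ and the flow maps preserve the orientation defined by the flux, and the flux through $Z=L$ changes sign with $Y$. Hence $S_s$ reverses the orientation of the $(X,Y)$ plane. Changing $s$ composes $\Phi_s$ with the flow of $(\xi+1)\partial_\xi$, so the family has the form allowed in Lemma 2.

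We apply Lemma 2, extend the coefficients to $Z<-L$ by parity, and apply Lemma 1. The result is a continuous family of odd profiles $E_s$. For each of them, Eq. (3) is as close as we wish to Eq. (10) near the saddle, and its passage maps are as close as we wish to Eq. (11) and its mirror image.

**Hyperbolicity.** The return time is unbounded, so we must check that these errors are harmless. Call a vector in $\Sigma$ *horizontal* if $|d\eta|\le(2/\kappa)|d\xi|$ and *vertical* if $|d\xi|\le(\kappa/4)|d\eta|$.

**Lemma 3.** *There are $\epsilon_0>0$ and $\gamma>\sqrt2$, independent of $s$, with the following property. Let a vector field $\mathbf F$ be within $\epsilon_0$ of Eq. (10) in $C^1$ on the box $|\xi|\le2$, $|\eta|\le1$, $|X|\le1$. Let its passage maps be within $\epsilon_0$ of Eq. (11) and its mirror image in $C^1$. Then (L1) holds, and:*

*(i) $DT$ keeps horizontal vectors horizontal and multiplies $d\xi$ by at least $\gamma$;*

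*(ii) $DT^{-1}$ keeps vertical vectors vertical and multiplies $|d\eta|$ by at least $2$.*

*Proof.* The stable manifold theorem gives (L1), with $\Gamma$ close to $\xi=0$ in $C^1$. The two components of $T_s$ satisfy

$$
\partial_\xi T_1\ge s_1,\qquad \partial_\eta T_1=0,\qquad 0<\partial_\eta T_2\le\tfrac14,\qquad 
\frac{|\partial_\xi T_2|}{\partial_\xi T_1}\le\frac{5\mu|\xi|^{\mu-1/5}}{8s\kappa}<\frac1\kappa .
$$

So $DT_s$ sends slopes of size at most $2/\kappa$ to slopes of size at most $3/(2\kappa)$. Its inverse multiplies $|d\eta|$ of a vertical vector by at least $3$ and does not increase $|d\xi|$. These bounds have room to spare. For any fixed $\xi_0>0$ and $\sqrt2<\gamma<s_1$, they give (i) and (ii) on $|\xi|\ge\xi_0$ once $\epsilon_0$ is small.

For $|\xi|<\xi_0$, the time $\tau$ spent in the box is as large as we like. Let $\mathbf w$ be a nonvertical vector in $\Sigma$, transported by the linearized flow. Then $\mathbf n=\mathbf F\times\mathbf w$ obeys

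$$
\mathbf n'=(\operatorname{tr}D\mathbf F-D\mathbf F^{\mathsf T})\,\mathbf n .
$$

In the coordinates $(\xi,\eta,X)$, this matrix is $\operatorname{diag}(-\mu-\frac15,\frac45,1-\mu)+O(\epsilon_0)$. The middle rate exceeds the others by more than $1/5$.

Initially $n_\eta=F_Xw_\xi$, which is comparable to $|\mathbf n|$ with constants depending only on $\kappa$. Hence $n_\eta$ keeps its sign and grows like $e^{(4/5+O(\epsilon_0))\tau}$. The direction of $\mathbf n$ ends arbitrarily close to the $\eta$ axis if $\xi_0$ and $\epsilon_0$ are small.

On $\Sigma_+$, the image $\bar{\mathbf w}$ satisfies $n_\eta=-F_\xi\bar w_X$ and $n_X=F_\xi\bar w_\eta$. It is therefore long and almost parallel to the $U$ axis, and $\bar w_X$ has the sign of $w_\xi$. Now $D\Phi_s$ sends $\partial_U$ to $s(5U^4+\kappa)\partial_\xi$. So $DT\mathbf w$ is long and horizontal, with the sign of $w_\xi$ preserved. The side $\Sigma_-$ is the same. This proves (i), and shows that only vertical vectors can have vertical images.

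Finally, $|\det DT|$ is comparable to $\exp\int\operatorname{tr}D\mathbf F\,d\tau=e^{(4/5-\mu+O(\epsilon_0))\tau}$. Dividing by the horizontal stretching shows that a vector with vertical image shrinks by a factor of order $e^{(-\mu+O(\epsilon_0))\tau}$. This proves (ii). ∎

**The stable foliation.** Take a vertical graph over $|\eta|\le1$ through $T(p)$. It misses the tip of the wedge containing $T(p)$, because a horizontal curve joins $T(p)$ to that tip. Its pullback through $p$ therefore avoids $\Gamma$ and is again a full vertical graph. Such graphs have width at most $\kappa/2$, so those near the attractor stay clear of the sides of $\Sigma$.

Pull back $n$ times the vertical segment through $T^n(p)$, or pull back $\Gamma$ if the orbit lands on it. A horizontal segment joining two $n$-fold pullbacks is stretched by $\gamma^n$ without being cut by $\Gamma$. The pullbacks are thus $O(\gamma^{-n})$ apart and converge to a leaf through $p$. The same bound shows that leaves are equal or disjoint.

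The image of any limit of leaves is vertical, so by the observation about tips such a limit either equals $\Gamma$ or avoids it. Iterating shows that the limit is itself a leaf. The foliation therefore depends continuously on the point and on the vector field. After trimming the sides of $\Sigma$ along leaves, we have (L2).

Label each leaf by its value of $\xi$ at $\eta=0$, measured from $\Gamma$. The induced map $f$ is increasing on each side of $0$. For $\epsilon_0$ small compared with $\kappa$,

$$
f(\xi)=s\xi-\operatorname{sgn}\xi+O(\kappa). \tag{13}
$$

Because $s_2r-1<r$, the interval $[f(0^+),f(0^-)]$ is invariant and absorbs all other labels. Every orbit starting near $\Lambda$ reaches $\Sigma$ or tends to $O$, since Eq. (11) also covers slightly negative $U$.

Transitivity follows by Williams's argument [4]. Iterate a horizontal curve, keeping the wider piece whenever $\Gamma$ cuts it. Unless two cuts occur in succession, its width grows by at least $\gamma^2/2>1$ every two steps, which cannot continue forever. After two successive cuts, the curve runs from a tip to $\Gamma$.

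Every interval of labels therefore eventually covers $(f(0^+),0)$ or $(0,f(0^-))$. By Eq. (13), the image of each of these contains the other. So $f$ is *locally eventually onto* and $\Lambda$ is transitive. Symmetry was not used here, which proves (c).

**Fixing the slope.** For the profiles $E_s$, the map $f$ is odd. Its fold $|f|$ is a continuous transitive unimodal map of $[0,f(0^-)]$. We use two known results.

- A continuous transitive piecewise monotone interval map of entropy $\log\hat\beta$ is conjugate, by an increasing homeomorphism, to a map whose slopes are $\pm\hat\beta$ [20].
- Among continuous unimodal maps with the uniform topology, entropy is continuous at every map of positive entropy [21].

By the first result, $|f|$ is conjugate to $|\hat\beta y-1|$ on $[0,1]$ for some $\hat\beta=\hat\beta(s)$. The odd extension of this conjugacy takes $f$ to $f_{\hat\beta}$. By the second result, $\hat\beta(s)$ is continuous.

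The map $|sy-1|$ has entropy $\log s$. Hence the second result and Eq. (13) give $\hat\beta(s_1)<\beta<\hat\beta(s_2)$, provided $\kappa$ was chosen small enough. Some $s$ therefore has $\hat\beta(s)=\beta$ exactly, which proves (L3).

**The picture in physical space.** Each circuit crosses one of the lines $Z=\pm L$ exactly twice, outward with $X<1$ and inward with $X>1$. It does not meet the other line. So it winds once around one of the points $(X,Z)=(1,\pm L)$. By compactness, the projection of $\Lambda$ misses a neighborhood of both points. This proves (a).

Under Eq. (10), an orbit from $(\xi,\eta)\in\Sigma$ crosses $|Z|=L$ at

$$
X=(|\xi|/L)^{1/5}\,[1+O(1/L)].
$$

With $x_*=\ell\delta L^{-1/5}$, the number $U_n$ is thus uniformly close to $|\xi_n|^{1/5}$. Equation (12) gives (b) when $s_2-s_1$, $\kappa$, $1/L$ and the approximation errors are small enough.

**Comparison with the Lorenz equations.** Tucker's theorem [5], in the form given in Sec. 2 of Ref. [6], states that the classical equations define a geometric Lorenz flow. Its quotient map $f$ on $[-1,1]$ is locally eventually onto, with $f(0^\pm)=\mp1$ and $0<f(1)<1$. It is odd by the symmetry of the equations.

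As above, this map is conjugate to some $f_{\beta_L}$. We have $\beta_L<2$ because $f(1)<1$. We have $\beta_L>\sqrt2$ because $|\beta y-1|$ is not mixing for $\beta\le\sqrt2$. So we may take $\beta=\beta_L$ in the construction.

It remains to see that the slope determines the flow on $\Lambda$. This is the classification of Refs. [3,4], and we recall why it needs only (L1)–(L3). A point of $\Lambda\cap\Sigma$ has a backward orbit that is either infinite or starts at a tip. Record the $f_\beta$ labels of its successive backward leaves, ending with $0^\pm$ in the second case.

Since $T$ is injective and contracts leaves, each admissible record determines exactly one point, and does so continuously. The compact set of records depends only on $\beta$. Matching records therefore conjugates the return maps of two attractors with the same slope.

To extend this homeomorphism, split each orbit segment from $p$ to $T(p)$ at half its return time, and match corresponding halves in proportion to arc length. As $p\to\Gamma$, the splitting point tends to $O$. The halves converge, with their lengths, to a stable orbit and to a branch of the unstable manifold. The extension is thus a homeomorphism that preserves oriented orbits. This proves (d) and completes Theorem 1. ∎

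## VI. Discussion and conclusion

The likeness found in Ref. [13] can be made exact. In a steady planar Stokes flow, a swimmer of any nonspherical shape can have Lorenz's attractor, with both its wings and its cusp map visible from position alone. Equation (9) identifies the role of shape: any nonzero $\alpha$ turns control over area-preserving maps into control over all orientation-preserving ones. The forcing can lie far from the particle, which moves in force-free fluid.

These are existence results, and they have limits. They do not classify the attractor of the particular two-Gaussian forcing in Ref. [13]. Our wings are narrow in the streamwise direction, because $\delta$ is small. The profiles may need large amplitudes and fine structure, for which we give no bounds. Noise and finite particle size are neglected. Finally, the equivalence in Theorem 1(d) is topological rather than smooth, and it is the only statement that relies on Tucker's computer-assisted theorem.

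The robustness of the attractor suggests looking for simpler flows that meet the conditions of Lemma 3. Finding one with broad wings and a few electrodes would bring the Lorenz attractor within reach of a swimming experiment.

## Appendix: Electromagnetic forcing of a prescribed flow

**Lemma 4.** *Let $B\subset Q$ be a closed disk centered at the origin and disjoint from the closure of $P$. Every biharmonic polynomial is a limit in $C^k(B)$ of solutions of Eqs. (1) and (2) with $E$ smooth and supported in $P$. An odd polynomial can be approximated using odd profiles supported in $P$ and its mirror image. The profiles can be chosen continuously along a compact one-parameter family.*

*Proof.* Take a real $A\in C_c^\infty(P)$ and set $E=-\nabla^2A+i\Omega A$. Then Eq. (1) holds and $\mathbf F_L=-\frac12(\nabla^2A)\nabla A$. Equation (2) becomes

$$
\nabla^4\psi=-\tfrac14\operatorname{Im}\big[(\partial_x-i\partial_z)^2\sigma\big],\qquad \sigma=(A_x+iA_z)^2. \tag{A1}
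$$

First let $\sigma$ be any complex function in $C_c^\infty(P)$, and write $\psi_\sigma$ for the no-slip solution. We use the duality argument of Lax [22]. Suppose that a continuous functional $\mathcal T$ on $C^k(B)$ annihilates every $\psi_\sigma$. Let $\varphi$ solve $\nabla^4\varphi=\mathcal T$ with no-slip conditions.

By symmetry of the Green function, $(\partial_x-i\partial_z)^2\varphi=0$ in $P$. That is, $\varphi_{xx}=\varphi_{zz}$ and $\varphi_{xz}=0$, so

$$
\varphi=c_0+c_1x+c_2z+c_3(x^2+z^2)
$$

in $P$. By analyticity this holds throughout the connected set $Q\setminus B$, and the wall conditions force all four constants to vanish. Thus $\varphi$ is supported in $B$, and $\mathcal T=\nabla^4\varphi$ annihilates every biharmonic polynomial. By the Hahn–Banach theorem, such polynomials are limits of the $\psi_\sigma$.

Next we produce a given $\sigma$ by rapid oscillations, an idea that goes back to Nash [23]. Choose $\chi\in C_c^\infty(P)$ equal to $1$ on the support of $\sigma$, and a constant $C>\max|\sigma|$. For $j=0,1,2,3$, put

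$$
B_j=\chi\sqrt{C+\operatorname{Re}(i^{-j}\sigma)},\qquad 
A_n=\frac1n\sum_{j=0}^3B_j\cos\!\Big[n\Big(x\cos\frac{j\pi}4+z\sin\frac{j\pi}4\Big)\Big].
$$

The functions $(\partial_xA_n+i\partial_zA_n)^2$ are bounded. Their cross terms oscillate, so they converge weakly to

$$
\tfrac12\sum_{j=0}^3 i^jB_j^2=\sigma .
$$

The Green function is smooth on $B\times\bar P$, so the corresponding stream functions converge to $\psi_\sigma$ in $C^k(B)$.

For an odd target, approximate half of it in this way and use the potential $A_n(x,z)-A_n(x,-z)$. The two supports are disjoint, so the resulting stream function is $\psi(x,z)-\psi(x,-z)$, which is odd and approximates the target. For a family, choose $\sigma$ at finitely many parameter values, interpolate linearly, and use common $\chi$, $C$ and $n$. ∎
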